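# Spectral zeta regularization of Feynman amplitudes in Riemannian and Lorentzian signature: the exact polar divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang and Zhang proved that Feynman amplitudes built from complex powers of a Schrödinger operator on a closed Riemannian manifold are meromorphic germs at the physical point, and they bounded the polar set. We continue these amplitudes to the whole parameter space. For graphs without self-loops we determine the polar divisor exactly: the poles are simple, they are indexed by the 2-connected subgraphs, and their location does not depend on the metric. We prove the same theorem on every smooth globally hyperbolic spacetime, for a class of regularizations which contains the complex powers of the wave operator whenever its resolvent has the Feynman property. We also treat holomorphic families of pseudodifferential operators. As an application, the spectral renormalization scheme extends to all globally hyperbolic spacetimes.

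## 1. Introduction.

**Zeta regularization for graphs.** Let $P=-\Delta_g+V$ and let $\mathfrak G^s$ be the Schwartz kernel of $P^{-s}$. The restriction of $\mathfrak G^s$ to the diagonal is the local zeta function of $P$, and it is the amplitude of the graph with one self-loop. Following Speer [Sp1], Dang and Zhang [DZ] attach one exponent to each edge of an arbitrary graph $G$:

$$t_G(s)=\prod_{e\in E(G)}\mathfrak G^{s_e}(x_{e^+},x_{e^-}).$$

They work on a closed Riemannian manifold of dimension $d$, or on Euclidean space. Their main theorem says that $t_G(s)$ is a meromorphic germ at $s_0=(1,\dots,1)$. Its *possible* poles are the hyperplanes $\sum_{e\in H}(s_e-1)=0$, where $H$ runs over all subgraphs with $2|E(H)|\le d\,b_1(H)$.

This leaves open which poles occur. Dang and Zhang also ask for extensions to pseudodifferential families, to noncompact manifolds, and to smooth Lorentzian spacetimes which are not geodesically convex. We address these questions here.

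**The Lorentzian difficulty.** The Riemannian proof relies on the decay of the heat kernel. Its Lorentzian substitute $\tau^{-d/2}e^{i\sigma/4\tau}$, where $\sigma$ is the signed squared distance, does not decay. Moreover, the propagators are singular along whole light cones.

Minkowski space shows the way out. There $\sigma=-t^2+|x|^2$, and the vector field $X=-t\partial_t+x\cdot\partial_x$ satisfies

$$X\sigma=2(t^2+|x|^2).$$

So integration by parts along $X$, an infinitesimal Wick rotation, replaces Gaussian decay. The positivity of $X\sigma$ is stable under smooth perturbation of the metric. Since $X$ is linear, it is compatible with the blow-ups that resolve a graph. Moving the centre of $X$ gives the wavefront set estimate needed to pass from local to global statements.

## 2. Main results.

### 2.1. Feynman amplitudes.

Throughout, $(M,g)$ is a smooth $d$-manifold without boundary. It is either Riemannian, or globally hyperbolic of signature $(-,+,\dots,+)$. We set

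$$(\zeta,\kappa)=(1,-\tfrac14)\ \text{ (Riemannian)},\qquad (\zeta,\kappa)=(i,\tfrac i4)\ \text{ (Lorentzian)}.$$

Kernels are taken with respect to the metric volume $dv$, and $\mathbb N=\{0,1,\dots\}$. Near the diagonal $\mathsf D\subset M^2$ we put $\sigma(\exp_yv,y)=g_y(v,v)$. In the Riemannian case $\Lambda=\emptyset$. In the Lorentzian case $\Lambda$ is the Feynman relation

$$\Lambda=\{(\gamma(1),c\,\dot\gamma(1)^\flat;\ \gamma(0),-c\,\dot\gamma(0)^\flat):\ c>0,\ \gamma\text{ a nonconstant null geodesic}\}.$$

Graphs are finite and may have multiple edges and self-loops. The ends of an edge $e$ are denoted $e^\pm$. We identify subgraphs with subsets of $E=E(G)$ and put

$$\lambda_H(s)=\sum_{e\in H}s_e-\frac d2\,b_1(H).$$

A nonempty $H\subset E$ is **irreducible** if any two of its edges lie on a common simple cycle of $H$. Let $\mathcal B(G)$ be the set of irreducible $H$ with $b_1(H)\ge1$. It consists of the self-loops and of the loopless 2-vertex-connected subgraphs with at least two edges; parallel edges count as a cycle. A **nest** is a subset of $\mathcal B(G)$ in which any two members are disjoint or comparable for inclusion.

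### 2.2. Multiple spectral zeta regularization.

A **Schwinger kernel** on $U\times U$, for $U\subset M$ small and open, is a family

$$K^s(x,y)=\frac1{\Gamma(s)}\int_0^1\tau^{s-\frac d2}e^{\kappa\sigma(x,y)/\tau}\,u(s,\tau,x,y)\,\frac{d\tau}\tau,\qquad \operatorname{Re}s>\tfrac d2. \tag{2.1}$$

Here the amplitude $u$ is smooth on $\mathbb C\times[0,1]\times U^2$, entire in $s$, and zero for $\tau$ near $1$. The kernel is of class $C^m$ for $\operatorname{Re}s>\frac d2+m$.

**Definition 2.1.** A **Hadamard family** is an entire family $\mathfrak G^s\in\mathcal D'(M^2)$ with two properties.

- **(H1)** Near each $(p,p)$ we have $\mathfrak G^s=K^s+w^s$ for $\operatorname{Re}s>\frac d2$. Here $w^s$ is entire with values in $C^\infty$, and $K^s$ is a Schwinger kernel with $u(\frac d2,0,p,p)\ne0$.
- **(H2)** Off $\mathsf D$, the wavefront set of the family (§3.1) lies in $\Lambda$.

> **Theorem 2.2 (Main theorem).** Let $\mathfrak G^s$ be a Hadamard family and $G$ a graph.
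>
> **(a)** The product $t_G(s)$ is well defined for $\operatorname{Re}s_e>\frac d2$ and extends meromorphically to $\mathbb C^E$. More precisely,
> $$t_G(s)=\sum_{\mathcal N}\Big(\prod_{H\in\mathcal N}\Gamma(\lambda_H(s))\Big)\,\mathfrak h_{\mathcal N}(s), \tag{2.2}$$
> where $\mathcal N$ runs over the nests with at most $b_1(G)$ members and each $\mathfrak h_{\mathcal N}$ is entire with values in $\mathcal D'(M^{V(G)})$.
>
> **(b)** If $H\in\mathcal B(G)$ is not a self-loop and $k\in\mathbb N$, then $t_G$ has a nonzero residue along $\{\lambda_H=-k\}$.
>
> Hence, if $G$ has no self-loops, the polar divisor of $t_G$ is exactly
> $$\sum_{H\in\mathcal B(G)}\ \sum_{k\in\mathbb N}\ \{\lambda_H(s)=-k\},$$
> with every multiplicity equal to one.

The product in (a) is defined in Section 4. It is the pointwise product wherever the factors are continuous.

For $G$ without self-loops, the poles through $s_0$ therefore come exactly from the 2-connected $H$ for which $d\,b_1(H)-2|H|$ is a nonnegative **even** integer. For example, two bubbles sharing a vertex in dimension $4$, or four parallel edges in dimension $3$, contribute a hyperplane to the list of [DZ] which is not a pole.

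We now describe the families to which the theorem applies. In the Lorentzian case, fix $\varepsilon>0$ and let $\gamma_\varepsilon$ be the contour of [DW]. It runs from left to right in $\operatorname{Im}z\ge\varepsilon/2$, passes below $i\varepsilon$, and goes to infinity along two rays on which $\operatorname{Im}z\ge c|z|$.

We say that a self-adjoint extension of $P$ has **no return** if, for some $\nu\geq 0$, the family $\tilde R(z)=\langle z\rangle^{-\nu}(P-z)^{-1}$, $z\in\gamma_\varepsilon$, has the following two properties.

- **(R1)** It is equicontinuous from $C_c^\infty(M)$ to $C^\infty(M)$.
- **(R2)** Let $\psi\in C_c^\infty(M)$, and let $B\in\Psi^0(M)$ have kernel compactly supported in $(M\setminus\operatorname{supp}\psi)^2$. Suppose that no forward null bicharacteristic of $g^{-1}(\xi,\xi)$ issued from the microsupport of $B$ passes over $\operatorname{supp}\psi$. Then the kernels of $\psi\tilde R(z)B$ are bounded in $C^\infty(M^2)$.

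Dang and Wrochna [DW] consider $V=m^2\ge0$ on globally hyperbolic non-trapping Lorentzian scattering spaces, and on ultrastatic spacetimes with complete slices. There $P$ is essentially self-adjoint (see [Va] for the first class). They prove that the resolvent is bounded $H^l_c\to H^l_{\rm loc}$ for all $l$, uniformly on $\gamma_\varepsilon$. They also prove that its uniform operator wavefront set, of every Sobolev order, lies in the union of the diagonal and the forward null flow relation. A microlocal partition of unity then gives (R1) and (R2) with $\nu=0$. See [WZ] for compactly supported perturbations of static spacetimes.

A **propagator** for $P$ is a kernel $\mathfrak G$ such that $\mathfrak GP-1$ is smooth and $\mathrm{WF}(\mathfrak G)\subset N^*\mathsf D\cup\Lambda$. Propagators always exist; in the Lorentzian case they are the Feynman parametrices of [DH]. A Hadamard family is **adapted** to $P$ if its amplitude is given by the heat coefficients of $P$ (§3.2).

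> **Theorem 2.3.** The following are Hadamard families.
>
> **(a)** The kernel of $P^{-s}$, taken to be zero on $\ker P$, on any Riemannian manifold. Here $P$ is any nonnegative self-adjoint extension whose spectrum does not accumulate at $0$. This family is adapted to $P$.
>
> **(b)** The kernel of $(P-i\varepsilon)^{-s}$ on a globally hyperbolic spacetime, for any self-adjoint extension with no return. This family is adapted to $P-i\varepsilon$.
>
> **(c)** Moreover, for every $(M,g)$, every smooth complex $V$ and every propagator $\mathfrak G$, there is a Hadamard family adapted to $P$ with $\mathfrak G^1=\mathfrak G$.

**Remark 2.4.** Some hypothesis on the extension is necessary in (b). Take the flat spacetime $(0,2\pi)\times(\mathbb R/2\pi\mathbb Z)$ with $V=0$ and periodic conditions in time. The eigenvalues are $l^2-k^2$ with $(k,l)\in\mathbb Z^2$. For $\operatorname{Re}s>1$, the modes with $|k|\neq|l|$ contribute a continuous kernel. The others contribute a nonzero multiple of the delta measure of the light cone. So the square of the kernel is undefined however large $\operatorname{Re}s$ is.

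**Remark 2.5.** For $-\Delta$ on Euclidean space, the term $w^s$ in (H1) has simple infrared poles on $\frac d2+\mathbb N$. Part (a) of Theorem 2.2 does not use the nonvanishing condition in (H1), so it applies to $\mathfrak G^s/\Gamma(\frac d2-s)$.

For the next statement, an *entire classical family of order $-2s$* is a family of operators whose kernel is smooth and entire off $\mathsf D$, and which in charts is the quantization of a symbol $a\sim\sum_ja_j$ plus a smooth entire kernel. Here $a_j(s,x,\xi)$ is homogeneous of degree $-2s-j$, all symbols are entire in $s$, and the estimates are locally uniform in $s$.

> **Theorem 2.6.** Attach to each edge of $G$ the kernel of an entire classical family of order $-2s_e$ on a smooth manifold. Then the product extends meromorphically to $\mathbb C^E$, and (2.2) holds with $\Gamma(2\lambda_H)$ in place of $\Gamma(\lambda_H)$.

The additional half-integer poles do occur: put $\mathfrak G^{s+1/2}$ from Theorem 2.3(a) on one edge and apply Theorem 2.2(b).

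Finally, Theorem 7.1 shows that the renormalization by projection of [DZ] is defined on every globally hyperbolic spacetime, where it is local and covariant.

**Related works.** On flat space, the role of 2-connected subgraphs and the sectors of §5.1 are due to Speer [Sp1, Sp2]; see also [SS]. The convergence region used in §5.4 is the spanning tree polytope, studied for instance in [Pa]. The change of variables along a spanning tree comes from [DZ].

In Lorentzian signature, Dang [D] regularized amplitudes on analytic, geodesically convex spacetimes. Géré, Hack and Pinamonti [GHP] treated smooth four-dimensional spacetimes. Both use complex powers of $\sigma$ rather than of the operator. For powers of the operator, the case of a single self-loop is treated in [DW], and in all dimensions and signatures by Sadat Kyaee [SK]. Wang and Yan [WY] study zeta renormalization of holomorphic theories on Kähler manifolds.

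Our proof of Theorem 2.3(b) iterates the causal argument of [DW], and Lemma 4.2 adapts the latest-vertex argument used in [BF]. The existence of some local covariant renormalization is known from [BF, HW].

**Perspectives.** The local analysis of Section 5 works in any signature, but we globalize it only in the two cases above. We do not characterize the spacetimes with no return. We also do not discuss the adiabatic limit, or the axioms of [HW] beyond those in Theorem 7.1.

## 3. Preliminaries.

### 3.1. Wavefront sets of families.

A covector lies outside the wavefront set of a bounded family of distributions if, after one fixed localization, the Fourier transforms decay rapidly and uniformly in one fixed conic neighbourhood of it. For holomorphic families we ask for uniformity on compact sets of parameters.

We use Hörmander's theorems on tensor products, pull-backs and composition [H, §8.2]. These operations preserve bounded families [BDH], hence also holomorphic ones.

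Distributions $T_1,\dots,T_n$ are **transversal** at a point if a relation $\xi_1+\dots+\xi_n=0$ there, with $\xi_j\in\mathrm{WF}(T_j)\cup\{0\}$, forces all $\xi_j$ to vanish. This condition is open. Under it the product is defined, its factors can be grouped arbitrarily, and its wavefront set consists of such sums. For continuous factors it is the pointwise product, as one sees by mollifying.

### 3.2. The proper time parametrix.

Choose a neighbourhood $\mathcal U$ of $\mathsf D$ which is the diffeomorphic image, under $(y,v)\mapsto(\exp_yv,y)$, of a fibrewise star-shaped neighbourhood of the zero section. Let $\chi$ be a properly supported cutoff in $\mathcal U$, equal to $1$ near $\mathsf D$. In either signature, the transport equations in the variable $x$,

$$\big(j+\tfrac12\nabla\sigma\cdot\nabla+\tfrac14\Delta_g\sigma-\tfrac d2\big)u_j=-Pu_{j-1},\qquad u_{-1}=0,$$

have unique smooth solutions on $\mathcal U$ once $u_0|_{\mathsf D}$ is fixed. We take $u_0|_{\mathsf D}=(4\pi)^{-d/2}$, multiplied by $e^{-i\pi(d-2)/4}$ in the Lorentzian case.

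Let $u\sim\sum(\zeta\tau)^ju_j$ be a Borel sum vanishing for $\tau\geq\frac12$, and put

$$W_\tau=\tau^{-d/2}e^{\kappa\sigma/\tau}u,\qquad Y_\tau=(\partial_\tau+\zeta P_x)(\chi W_\tau).$$

The transport equations and the identity $g^{-1}(d_x\sigma,d_x\sigma)=4\sigma$ show that $(\partial_\tau+\zeta P_x)W_\tau$ is smooth and flat at $\tau=0$. Hence

$$Y_\tau=(\text{smooth and flat at }\tau=0)+\zeta[P_x,\chi]W_\tau. \tag{3.1}$$

By stationary phase (Laplace's method in the Riemannian case), for $f\in C_c^\infty$ the map $\tau\mapsto(\chi W_\tau)f$ is smooth on $[0,1]$ with values in $C_c^\infty$, and equals $f$ at $\tau=0$.

A Hadamard family is **adapted to $P$** if (H1) holds with amplitude $\zeta^su$. Changing the Borel sum changes $K^s$ only by a smooth entire family.

## 4. Reduction to the deepest diagonal.

The following local statement is proved in Section 5.

**Proposition 4.1.** *Let $p\in M$. On all small enough neighbourhoods $U$ of $p$ the following holds. Suppose each edge of $G$ carries a kernel $K_e^s+w_e^s$ on $U^2$, with $K_e$ a Schwinger kernel and $w_e$ smooth and entire. Then the product has the form (2.2) on $U^{V(G)}$. Over $(p,\dots,p)$, the wavefront set of each $\mathfrak h_{\mathcal N}$ lies in $\{\sum_v\xi_v=0\}$.*

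Fix a configuration $\mathbf p=(p_v)\in M^{V(G)}$. A **cluster** is a maximal set $Z$ of vertices with the same position. An edge is **inner** if both ends lie in one cluster, and **outer** otherwise. Let $G_Z$ be the graph with vertex set $Z$ and the inner edges on $Z$.

For $\operatorname{Re}s_e>\frac d2$, the inner factors are continuous near $\mathbf p$, and we set

$$t_G(s)=\Big(\boxtimes_Z\,t_{G_Z}(s)\Big)\cdot\prod_{e\text{ outer}}\mathfrak G^{s_e}(x_{e^+},x_{e^-})\qquad\text{near }\mathbf p. \tag{4.1}$$

**Lemma 4.2.** *Suppose that the wavefront set of $T$ over $\mathbf p$ lies in $\{\sum_{v\in Z}\xi_v=0\text{ for all }Z\}$. Then $T$ and the outer factors are transversal at $\mathbf p$.*

*Proof.* In the Riemannian case the outer factors are smooth. In the Lorentzian case, suppose $\xi^T+\sum_{e\text{ outer}}\xi^e=0$, and call $e$ active if $\xi^e\ne0$. By (H2), an active edge corresponds to a null geodesic. At each of its two ends, $\xi^e$ is dual to the tangent vector pointing out of the geodesic segment.

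If there are active edges, choose among their ends a point $q$ that maximizes a time function. Every active geodesic ending at $q$ arrives from the past, so its covector at $q$ is dual to a future-directed null vector. Now sum the relation over the vertices of the cluster at $q$. The contribution of $\xi^T$ is zero, so a nonempty sum of future-directed null vectors vanishes. This is impossible. Hence all $\xi^e$ vanish, and so does $\xi^T$. ∎

**Theorem 4.3 (Reduction).** *Proposition 4.1 implies Theorem 2.2(a).*

*Proof.* Proposition 4.1 and Lemma 4.2 show that (4.1) is defined.

We check that these local definitions agree. If $\mathbf p'$ is close to $\mathbf p$, its inner edges are also inner for $\mathbf p$. In formula (4.1) at $\mathbf p'$, group together all the factors that are inner for $\mathbf p$. They are continuous, so their product is the pointwise one. This gives formula (4.1) at $\mathbf p$.

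Now insert in (4.1) the expansion (2.2) of each $t_{G_Z}$. By Lemma 4.2, the product of $\boxtimes_Z\mathfrak h_{\mathcal N_Z}$ with the outer factors is entire, on a neighbourhood of $\mathbf p$ independent of $s$. The union of the $\mathcal N_Z$ is a nest with at most $\sum_Zb_1(G_Z)\le b_1(G)$ members. A locally finite partition of unity gives (2.2) globally. ∎

## 5. Desingularization of parameter space.

### 5.1. Speer sectors.

Every set of edges is the disjoint union of its maximal irreducible subsets, called its **blocks**. Each simple cycle lies in one block.

Let $\tau\in(0,1)^E$ have distinct coordinates. Start from the blocks of $E$. In each block $H$, delete the edge $e_H$ with the largest $\tau_e$, and repeat with the blocks of $H\setminus e_H$. Let $\mathcal S$ be the collection of all sets $H$ encountered. Its members are pairwise disjoint or comparable, and $H\mapsto e_H$ is a bijection from $\mathcal S$ to $E$.

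Up to a null set, the $\tau$ producing a given $\mathcal S$ form the sector $\{\tau_e\le\tau_{e_H}\text{ for all }e\in H\in\mathcal S\}$. This sector is parametrized by

$$\tau_e=\rho_e^2,\qquad\rho_e=\prod_{H\in\mathcal S,\ H\ni e}r_H,\qquad r\in(0,1)^{\mathcal S},$$

and $\prod_e d\tau_e/\tau_e=2^{|E|}\prod_H dr_H/r_H$.

**Lemma 5.1.** *Let $T=\{e_H:H\in\mathcal S,\ b_1(H)=0\}$. Then $T$ is a spanning forest of $G$, and $T\cap H$ is a spanning tree of each $H\in\mathcal S$. If $f$ lies on the path in $T$ joining the ends of $e$, then $\rho_f/\rho_e$ is a monomial in $r$.*

*Proof.* We use induction on $|H|$. If $b_1(H)=0$, then $H$ is a single edge of $T$. Otherwise $e_H\notin T$, and $e_H$ lies on a cycle of $H$. By induction, $T$ meets each block of $H\setminus e_H$ in a spanning tree. Since cycles lie in blocks, the union of these trees is a maximal forest of $H\setminus e_H$, and hence of $H$. The same argument applies to the blocks of $E$.

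Finally, if $e=e_H$, the path lies in $H$. So $\rho_f/\rho_e$ is the product of the $r_{H'}$ with $f\in H'\subsetneq H$. ∎

In particular, $\mathcal N=\mathcal S\cap\mathcal B(G)$ is a nest with $|E\setminus T|=b_1(G)$ members. The other members of $\mathcal S$ are the singletons $\{f\}$ with $f\in T$.

Work in a chart, and choose a root $o$ in each connected component of $G$. As new variables take the root positions $x_o$ and the vectors $h=(h_f)_{f\in T}$ defined by $x_{f^+}-x_{f^-}=\rho_fh_f$. Then

$$x_v=x_{o(v)}+\sum_f\pm\rho_fh_f,\qquad x_{e^+}-x_{e^-}=\rho_ey_e,\qquad y_e=\sum_f\pm\frac{\rho_f}{\rho_e}h_f, \tag{5.1}$$

where the sums run along the relevant paths in $T$. Thus $x_v$ and $y_e$ are polynomial in $r$ and linear in $(x_o,h)$. We have $y_f=h_f$ for $f\in T$, and $y_e=0$ for a self-loop.

### 5.2. An infinitesimal Wick rotation.

Take coordinates centred at $p$ with $g(0)=J$, a diagonal matrix with entries $\pm1$. Write $A[v]=v^{\mathsf T}Av$. Then $\sigma(x,y)=A(x,y)[x-y]$ for a smooth symmetric matrix $A$ with $A(x,x)=g(x)$. For $c\in\mathbb R^d$ put

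$$A_c=JA+AJ+\big((Jx+c)\cdot\partial_x+(Jy+c)\cdot\partial_y\big)A.$$

At $x=y=c=0$ this equals $2\,\mathrm{Id}$. Fix $\delta>0$ such that $A_c\ge\mathrm{Id}$ for $|x|,|y|,|c|\le\delta$, and let $U\subset\{|x|<\delta\}$.

In the variables (5.1),

$$\Phi:=\sum_e\frac{\sigma(x_{e^+},x_{e^-})}{\tau_e}=\sum_eA(x_{e^+},x_{e^-})[y_e].$$

Let $a(\tau,x)$ be smooth on $[0,1]^E\times U^{V(G)}$, with $x$-support in a compact set $\mathcal K$. For $\xi\in(\mathbb R^d)^{V(G)}$, and for $r\in[-1,1]^{\mathcal S}$ with nonzero coordinates, define

$$I_{\mathcal S}(r)=\int e^{\Theta}\,a(\tau,x)\prod_o dx_o\,dh,\qquad\Theta=\kappa\Phi-i\xi\cdot x.$$

**Lemma 5.2.** *The function $I_{\mathcal S}$ is even in each $r_H$. Assume that either*

1. *$\xi=0$; or*
2. *$\xi$ lies in a small conic neighbourhood of some $\xi^0$ with $\sum_v\xi_v^0\ne0$, and $\mathcal K$ is a small neighbourhood of $0$, depending only on $\xi^0$.*

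*Then $I_{\mathcal S}$ extends smoothly to $[-1,1]^{\mathcal S}$. For all $k,m$ there are $C,n$ such that*
$$\|I_{\mathcal S}\|_{C^k}\le C\langle\xi\rangle^{-m}\|a\|_{C^n}.$$
*At every $r$, the extension is the limit as $\epsilon\downarrow0$ of the same integral with the factor $e^{-\epsilon|h|^2}$ inserted.*

*Proof.* Change the sign of $r_H$ and of all $h_f$ with $f\in T\cap H$. This leaves $x$ and $\tau$ unchanged, which proves evenness.

Consider the vector field

$$X=\sum_o(Jx_o+c)\cdot\partial_{x_o}+\sum_{f\in T}Jh_f\cdot\partial_{h_f}.$$

It does not depend on $r$ and has constant divergence. By (5.1), $Xx_v=Jx_v+c$ and $Xy_e=Jy_e$. Hence, on the support of $a$,

$$X\Phi=\sum_eA_c(x_{e^+},x_{e^-})[y_e]\ge\sum_e|y_e|^2\ge|h|^2.$$

In case 1 take $c=0$. In case 2 take $c=-\delta\sum_v\xi^0_v/|\sum_v\xi^0_v|$. If the cone and $\mathcal K$ are small, then

$$-X(\xi\cdot x)=-c\cdot\sum_v\xi_v-\sum_v\xi_v\cdot Jx_v\ge|\xi|/C.$$

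Put $D=i+X\Theta$ and $\omega=1+|h|^2+|\xi|$. For both values of $\kappa$, the two inequalities above give $|D|\ge\omega/C$.

Each $X^j\Phi$ is a sum of quadratic forms in the $y_e$ with coefficients smooth in $x$. Each $X^j(\xi\cdot x)$ is linear in $\xi$ and affine in $x$. All derivatives of positive order of $x_v$ and $y_e$ with respect to $r$ are $O(|h|)$. Therefore

$$|\partial_r^\alpha X^j\Theta|\le C\omega\langle h\rangle^{|\alpha|},\qquad|\partial_r^\alpha X^ja|\le C\langle h\rangle^{|\alpha|}\|a\|_{C^{j+|\alpha|}}. \tag{5.2}$$

The operator $\mathcal L=D^{-1}(i+X)$ fixes $e^\Theta$. When no $r_H$ vanishes, the integrand has compact support, so

$$I_{\mathcal S}(r)=\int e^\Theta\,({}^t\mathcal L)^Na\,\prod_odx_o\,dh. \tag{5.3}$$

Now $({}^t\mathcal L)^Na$ is a linear combination of terms $D^{-N-l}(X^{j_1}D)\cdots(X^{j_l}D)\,X^{j_0}a$ with $j_0\le N$. Since $|e^\Theta|\le1$, the bounds (5.2) give

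$$\big|\partial_r^\alpha\big(e^\Theta({}^t\mathcal L)^Na\big)\big|\le C\,\omega^{\frac32|\alpha|-N}\|a\|_{C^{N+|\alpha|}},$$

uniformly for $r\in[-1,1]^{\mathcal S}$. The $x_o$ stay in a bounded set. Taking $N$ large proves the smoothness and the estimate.

For the last claim, $X^je^{-\epsilon|h|^2}$ is bounded uniformly in $\epsilon$, and for $j\ge1$ it tends pointwise to $0$. So we may integrate by parts as in (5.3), at any $r$, and apply dominated convergence. ∎

### 5.3. Pole decomposition.

*Proof of Proposition 4.1.* Expand the product of the $K_e+w_e$. Nests of a subgraph are nests of $G$, and multiplication by smooth entire factors preserves both conclusions. So we may assume that all $w_e$ vanish.

For a test function $\varphi$, let

$$a=\varphi(x)\prod_v|\det g(x_v)|^{1/2}\prod_eu_e(s_e,\tau_e,x_{e^+},x_{e^-}).$$

For $\operatorname{Re}s_e>\frac d2$ all integrals converge absolutely, and we split $(0,1)^E$ into sectors. The change of variables (5.1) has Jacobian $\prod_{f\in T}\rho_f^d$. By Lemma 5.1, the total exponent of $r_H$ is

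$$2\sum_{e\in H}s_e-d|H|+d|H\cap T|=2\lambda_H(s).$$

Consequently

$$\langle t_G(s),\varphi e^{-i\xi\cdot x}\rangle=\frac{2^{|E|}}{\prod_e\Gamma(s_e)}\sum_{\mathcal S}\int_{[0,1]^{\mathcal S}}I_{\mathcal S}(s,r)\prod_{H\in\mathcal S}r_H^{2\lambda_H(s)}\frac{dr_H}{r_H}. \tag{5.4}$$

Take $\xi=0$. By Lemma 5.2, $I_{\mathcal S}$ is smooth and even in $r$, and it is entire in $s$. By Lemma A.1, the integral in (5.4) equals $\prod_{H\in\mathcal S}\Gamma(\lambda_H)$ times an entire function. On compact sets of $s$, this function is bounded by a $C^k$ norm of $I_{\mathcal S}$, hence by a $C^n$ norm of $\varphi$.

For $H=\{f\}$ with $f\in T$ we have $\lambda_H=s_f$, so $\Gamma(\lambda_H)$ cancels against the prefactor. The remaining Gamma factors are indexed by the nest $\mathcal S\cap\mathcal B(G)$. This proves (2.2). Case 2 of Lemma 5.2 gives the wavefront set bound. ∎

Together with Theorem 4.3, this proves Theorem 2.2(a). Distinct members of $\mathcal B(G)$ define distinct hyperplanes, so all poles are simple.

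### 5.4. Every predicted pole occurs.

*Proof of Theorem 2.2(b).* Let $H$ be irreducible with $|H|\ge2$. We work in a small chart $U$ around an arbitrary point $p$.

**Step 1: a region free of subdivergences.** Consider

$$\mathcal C=\{s\in\mathbb R^H:\ \lambda_H(s)=0,\ \ \lambda_F(s)>0\text{ for all }\emptyset\ne F\subsetneq H\}.$$

This set is open in the real hyperplane $\lambda_H=0$. We show that it is nonempty. Put $s_e=\frac d2\Pr(e\notin T)$, where $T$ is a uniformly chosen spanning tree of $H$. Then

$$\lambda_F(s)=\tfrac d2\,\mathbb E\big(|F\setminus T|-b_1(F)\big).$$

The random variable on the right is nonnegative, and it vanishes for $F=H$.

If $\emptyset\ne F\subsetneq H$, choose a simple cycle through some $e\in F$ and some $e'\in H\setminus F$. Remove $e'$ from this cycle and extend the resulting path to a spanning tree $T$. Then $T'=T-e+e'$ is a spanning tree with $|F\setminus T'|=|F\setminus T|+1$. Hence $\lambda_F(s)>0$.

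**Step 2: the leading residue.** Take $G=H$, with kernels $K_e+w_e$ as in Proposition 4.1, and let $s\in\mathcal C$. Terms containing some $w_e$ involve only proper subgraphs of $H$, so they are holomorphic near $s$.

In (5.4), with $\xi=0$, every $\mathcal S$ contains $H$, and all integrals converge near $s$ except the one in $r_H$. The residue in $\lambda_H$ is therefore

$$\frac{2^{|H|-1}}{\prod_e\Gamma(s_e)}\sum_{\mathcal S}\int I_{\mathcal S}\big|_{r_H=0}\prod_{F\in\mathcal S\setminus\{H\}}r_F^{2\lambda_F(s)}\frac{dr_F}{r_F}.$$

At $r_H=0$ we have $\tau=0$ and $x_v=x_o$ for all $v$. Also $\Phi=\sum_{f,f'}q_{ff'}(r)\,g_{x_o}(h_f,h_{f'})$, where $q(r)\ge\mathrm{Id}$ is a real symmetric matrix. By the last claim of Lemma 5.2, the integral in $h$ is a Gaussian or Fresnel integral. Its value is

$$C_0^{|T|}\,(\det q(r))^{-d/2}\,|\det g(x_o)|^{-|T|/2},$$

where $C_0\ne0$ depends only on $d$ and the signature. Since $|T|=|V(H)|-1$ in every sector, all sectors contribute with the same phase. So the residue is

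$$c(s)\int_U\varphi(x,\dots,x)\prod_eu_e(s_e,0,x,x)\,dv(x),\qquad c(s)\neq0. \tag{5.5}$$

Suppose that none of the entire functions $u_e(\cdot,0,p,p)$ vanishes identically. No coordinate is constant on $\mathcal C$, because $|H|\ge2$. Hence, for generic $s\in\mathcal C$, the support of (5.5) contains $(p,\dots,p)$.

**Step 3: the higher residues.** We have $\sigma e^{\kappa\sigma/\tau}=-\kappa^{-1}\tau^2\partial_\tau e^{\kappa\sigma/\tau}$. Integration by parts in (2.1) shows that $\sigma K^{s-1}$ is a Schwinger kernel with amplitude

$$\kappa^{-1}(s-1)\big(s-\tfrac d2+\tau\partial_\tau\big)u(s-1,\tau,x,y).$$

Its value at $(0,p,p)$ is again not identically zero in $s$. So Step 2 applies when one edge $e_0$ carries $\sigma^k\mathfrak G^{s-k}$ and the others carry $\mathfrak G^s$. The resulting amplitude is

$$\sigma(x_{e_0^+},x_{e_0^-})^k\;t_H(s-k\mathbf 1_{e_0}).$$

Choose $s\in\mathcal C$ generic, so that $s'=s-k\mathbf 1_{e_0}$ lies on $\{\lambda_H=-k\}$ and on no other hyperplane allowed by (2.2). Multiplication by a smooth function cannot enlarge a support. Hence the residue of $t_H$ at $s'$ has $(p,\dots,p)$ in its support.

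**Step 4: the remaining edges.** Shrink $U$, and take a ball in $\mathbb C^H$ that contains $s'$ and meets the region $\{\operatorname{Re}s_e>\frac d2\}$. On this ball, the entire coefficients of $t_H$ in (2.2) have order at most some $m$.

For $e\notin H$, take $\operatorname{Re}s_e>\frac d2+m$, so that $\mathfrak G^{s_e}$ is of class $C^m$ on $U^2$. By analytic continuation, $t_G=t_H\prod_{e\notin H}\mathfrak G^{s_e}$ for these parameters.

The holomorphic function $s\mapsto\mathfrak G^s(p,p)$ is not identically zero, since by (H1) it is unbounded as $s\downarrow\frac d2$. So for generic $s_e$, the product over $e\notin H$ does not vanish at $(p,\dots,p)$. Multiplying by it leaves the residue nonzero. ∎

### 5.5. Pseudodifferential families.

*Proof of Theorem 2.6.* The outer factors are smooth and entire, so it suffices to work in a chart. We write each kernel as an integral over scales, as in [DS].

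Choose $\theta\in C_c^\infty(0,\infty)$ with $\int\theta(\rho)\,d\rho/\rho=1$. Borel's lemma, applied in a Fréchet space of functions entire in $s$, gives a smooth function

$$\beta(s,\rho,x,\xi)\sim\sum_j\rho^j\theta(|\xi|)a_j(s,x,\xi)\qquad(\rho\to0),$$

which is entire in $s$ and supported in a fixed annulus in $\xi$. By homogeneity, the symbol $\int_0^1\rho^{2s}\beta(s,\rho,x,\rho\xi)\,d\rho/\rho$ has the expansion $\sum a_j$. So, up to a smooth entire term and a smooth density factor, the kernel equals

$$\int_0^1\rho^{2s-d}\,\check\beta\Big(s,\rho,x,\frac{x-y}\rho\Big)\frac{d\rho}\rho.$$

Here $\check\beta$ is Schwartz in its last variable, and all its moments vanish.

The computation leading to (5.4) now gives a sum of integrals $\int I_{\mathcal S}\prod r_H^{2\lambda_H}dr_H/r_H$, with

$$I_{\mathcal S}=\int\varphi(x)\prod_e\check\beta_e(s_e,\rho_e,x_{e^+},y_e)\prod_odx_o\,dh.$$

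This function is smooth on $[0,1]^{\mathcal S}$, because the tree factors decay rapidly in $h$.

Let $f\in T$. Apart from the last argument of $\check\beta_f$, the variable $h_f$ occurs in the integrand only through the product $r_{\{f\}}h_f$. So at $r_{\{f\}}=0$, each derivative of the integrand in $r_{\{f\}}$ is a sum of polynomials in $h_f$ times derivatives of $\check\beta_f$ in $(\rho,x)$. These terms integrate to zero in $h_f$. Thus $I_{\mathcal S}$ is flat at $r_{\{f\}}=0$, and Lemma A.1 concludes the proof. ∎

## 6. Complex powers are Hadamard families.

In this section $K^s=\zeta^s\Gamma(s)^{-1}\int_0^1\tau^{s-1}W_\tau\,d\tau$. The family $\chi K^s$ is a Hadamard family adapted to $P$. Near $\mathsf D$ it is entire by Proposition 4.1 for a single edge. Off $\mathsf D$ we use Lemma A.2 in the Lorentzian case, and the positivity of $\sigma$ in the Riemannian case.

### 6.1. The Riemannian case.

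*Proof of Theorem 2.3(a).* By (3.1), $Y_\tau$ is smooth, properly supported and flat at $\tau=0$. Duhamel's formula gives

$$e^{-\tau P}-\chi W_\tau=-\int_0^\tau e^{-(\tau-\tau')P}Y_{\tau'}\,d\tau'.$$

Apply $P_x^j\partial_y^\alpha$ to the kernel on the right. Its $L^2$ norm in $x$ is $O(\tau^\infty)$, locally uniformly in $y$. By elliptic regularity, the difference is $O(\tau^\infty)$ in $C^\infty(M^2)$.

Let $\Pi$ be the projector on $\ker P$. For $\tau\ge1$, the operators $P^j(e^{-\tau P}-\Pi)P^l$ decay exponentially in norm. So the kernel of $e^{-\tau P}-\Pi$ decays exponentially in $C^\infty$. The kernel of $\Pi$ is smooth. Since

$$P^{-s}=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}(e^{-\tau P}-\Pi)\,d\tau$$

and $1/(s\Gamma(s))$ is entire, $P^{-s}-\chi K^s$ is smooth and entire. ∎

### 6.2. The Lorentzian case.

For $z\in\gamma_\varepsilon\cup\{0\}$ put

$$Q(z)=\zeta\int_0^1e^{\zeta z\tau}\chi W_\tau\,d\tau,\qquad S(z)=-\int_0^1e^{\zeta z\tau}Y_\tau\,d\tau.$$

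These operators are properly supported, and integration by parts gives

$$(P-z)Q(z)=1-S(z). \tag{6.1}$$

The weights $e^{iz\tau}$ have $(\tau\partial_\tau)$-derivatives bounded uniformly in $z$. Lemma A.2, and Lemma 5.2 for a single edge, show that $Q$ and $S$ are bounded families with

$$\mathrm{WF}(Q)\subset N^*\mathsf D\cup\Lambda,\qquad \mathrm{WF}(S)\subset\Lambda.$$

By (3.1), $\mathrm{WF}(S)$ lies over $\operatorname{supp}d\chi$.

The twisted relation $\Lambda'$ consists of the pairs $(q_1,q_0)$ with $q_1$ strictly downstream of $q_0$ on a null bicharacteristic. It is transitive, and it has no point over $\mathsf D$ because there are no closed causal curves.

**Lemma 6.1.** *Assume no return, and let $R(z)=(P-z)^{-1}$. Then $\langle z\rangle^{-\nu}(R(z)-Q(z))$ is a bounded family with wavefront set in $\Lambda$. In particular, it is bounded in $C^\infty$ near each point of $\mathsf D$.*

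*Proof.* By (6.1), $R=Q+RS$ on $C_c^\infty$. Hence

$$R-Q=\sum_{j=1}^{N-1}QS^j+RS^N.$$

Each $QS^j$ has wavefront set in $\Lambda$. It therefore suffices to show that, for $\psi\in C_c^\infty(M)$ and $N$ large, $\psi\tilde RS^N\psi$ is bounded in $C^\infty(M^2)$.

Let $J^\pm$ be the causal future and past of $\operatorname{supp}\psi$. By global hyperbolicity, these sets are closed and $\mathcal K=J^+\cap J^-$ is compact. Let $\mathsf t$ be a smooth time function with timelike gradient [BS]. The pairs $(x,y)$ under $\mathrm{WF}(S)$ with $y\in\mathcal K$ form a compact set of distinct, causally related points. So $|\mathsf t(x)-\mathsf t(y)|\ge\epsilon_0>0$ on this set. Choose $N$ with $N\epsilon_0>\max_{\mathcal K}\mathsf t-\min_{\mathcal K}\mathsf t$.

A point $(q_N,q_0)$ of $\mathrm{WF}'(S^N\psi)$ arises from $N$ successive steps of $\mathrm{WF}'(S)$ along one null geodesic starting in $\operatorname{supp}\psi$. Suppose this geodesic is future-directed. If it ended in $J^-$, all the steps would lie in $\mathcal K$, contradicting the choice of $N$. The past-directed case is symmetric. Thus $q_N$ lies in the open conic set

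$$\mathcal O=\{x\notin J^-,\ d\mathsf t(\xi^\sharp)>0\}\cup\{x\notin J^+,\ d\mathsf t(\xi^\sharp)<0\}.$$

No forward null bicharacteristic from $\mathcal O$ passes over $\operatorname{supp}\psi$.

The points $q_N$ form a closed conic set with compact base. Choose $B$ as in (R2), with microsupport in $\mathcal O$ and microlocally equal to $1$ near this set. Then $(1-B)S^N\psi$ is bounded in $C_c^\infty(M^2)$. Write

$$\psi\tilde RS^N\psi=(\psi\tilde RB)\,S^N\psi+\psi\tilde R\,(1-B)S^N\psi.$$

The first term is bounded in $C^\infty$ by (R2), since the transpose of $S^N\psi$ preserves smooth functions uniformly in $z$. The second is bounded in $C^\infty$ by (R1). ∎

*Proof of Theorem 2.3(b).* The kernel $\mathfrak G^s$ of $(P-i\varepsilon)^{-s}$ is entire, because $C_c^\infty$ lies in the domain of every power of $P$. For $\operatorname{Re}s>\nu+1$, Cauchy's formula gives

$$\mathfrak G^s=\frac{i^s}{2\pi i}\int_{\gamma_\varepsilon}(\varepsilon+iz)^{-s}R(z)\,dz.$$

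By Hankel's formula, replacing $R$ by $Q$ in this integral gives $\chi K_\varepsilon^s$, where

$$K_\varepsilon^s=\frac{i^s}{\Gamma(s)}\int_0^1\tau^{s-1}e^{-\varepsilon\tau}W_\tau\,d\tau.$$

This is the Schwinger kernel adapted to $P-i\varepsilon$. So Lemma 6.1 proves (H1) and (H2) on the half-plane $\operatorname{Re}s>\nu+1$.

To reach all $s$, use $\mathfrak G^s=(P_x-i\varepsilon)\mathfrak G^{s+1}$. Integration by parts in $\tau$ shows that $(P_x-i\varepsilon)K_\varepsilon^{s+1}-K_\varepsilon^s$ is smooth and entire on $\mathcal U$. Hence both properties pass from $s+1$ to $s$. ∎

*Proof of Theorem 2.3(c).* Identity (6.1) at $z=0$ holds in both signatures, and $S(0)$ is smooth in the Riemannian case. Composing with $\mathfrak G$ gives $\mathfrak G-Q(0)=\mathfrak GS(0)$ modulo a smooth kernel. This difference has wavefront set in $\Lambda$, so it is smooth near $\mathsf D$. Since $Q(0)=\chi K^1$, the family

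$$\mathfrak G^s=\chi K^s+\mathfrak G-Q(0)$$

has the required properties. ∎

## 7. Renormalization of Feynman amplitudes.

Let $\pi$ be the projection of [GPZ], used in [DZ], from meromorphic germs with linear poles at $s_0$ to holomorphic germs. Its kernel is spanned by the polar germs. Put $\mathcal E=\mathrm{ev}_{s_0}\circ\pi$. On holomorphic germs, $\mathcal E$ is evaluation at $s_0$. It is multiplicative on germs in disjoint sets of variables [DZ, Appendix].

Homogeneous components of polar germs are polar. So if $\ell$ is a product of $m$ linear forms in $s-s_0$ and $\mathfrak h$ is holomorphic, then $\mathcal E(\mathfrak h/\ell)$ is a fixed linear combination of the Taylor coefficients of $\mathfrak h$ of degree $m$. It follows that $\mathcal E$ acts on distribution-valued germs and preserves wavefront set bounds. It is also multiplicative on transversal products whose factors depend on disjoint sets of parameters.

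Given a propagator $\mathfrak G$, choose an adapted Hadamard family with $\mathfrak G^1=\mathfrak G$ and define

$$\mathcal R_{\mathfrak G}(t_G)=\mathcal E\big(t_G(s)\big).$$

> **Theorem 7.1.** On every Riemannian manifold and every globally hyperbolic spacetime, $\mathcal R_{\mathfrak G}(t_G)$ does not depend on the chosen family. In the situations of Theorem 2.3(a) and (b) it is therefore the spectrally renormalized amplitude. It has the following properties.
>
> 1. **Extension.** If $G$ has no self-loops, it equals $\prod_e\mathfrak G(x_{e^+},x_{e^-})$ off the diagonals.
> 2. **Locality.** Let $V(G)=V_1\sqcup V_2$, with induced graphs $G_1,G_2$. On the set where $x_v\ne x_{v'}$ for all $v\in V_1$ and $v'\in V_2$,
> $$\mathcal R_{\mathfrak G}(t_G)=\big(\mathcal R_{\mathfrak G}(t_{G_1})\boxtimes\mathcal R_{\mathfrak G}(t_{G_2})\big)\prod_{e\text{ joining }V_1\text{ to }V_2}\mathfrak G(x_{e^+},x_{e^-}).$$
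> 3. **Wick expansion.** For smooth $w$,
> $$\mathcal R_{\mathfrak G+w}(t_G)=\sum_{F\subset E}\mathcal R_{\mathfrak G}(t_F)\prod_{e\notin F}w(x_{e^+},x_{e^-}).$$
> 4. **Covariance.** It commutes with the pull-back of $(g,V,\mathfrak G)$ by open embeddings, with causally convex image in the Lorentzian case.
> 5. **Scaling.** Under $(g,V,\mathfrak G)\mapsto(a^2g,a^{-2}V,a^{2-d}\mathfrak G)$, it becomes $a^{(2-d)|E|}$ times a polynomial in $\log a$ of degree at most $b_1(G)$.

*Proof.* Applying $\mathcal E$ to (4.1) gives, near any configuration,

$$\mathcal R_{\mathfrak G}(t_G)=\Big(\boxtimes_Z\mathcal R_{\mathfrak G}(t_{G_Z})\Big)\prod_{e\text{ outer}}\mathfrak G(x_{e^+},x_{e^-}). \tag{7.1}$$

The factors are transversal by Lemma 4.2. This proves property 1, and regrouping the factors proves property 2.

Take adapted families through $\mathfrak G$ and through $\mathfrak G+w$. Near $\mathsf D$ they differ by a smooth entire family $w^s$ with $w^1=w$. Expand the inner factors in $w^s$ and use the multiplicativity of $\mathcal E$. Then expand the outer factors of (7.1) in $w$. This proves property 3. The case $w=0$ gives the independence of the family.

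The pull-back of an adapted Hadamard family by an embedding as in property 4 is again an adapted Hadamard family. This proves covariance.

Finally, $a^{2s-d}\mathfrak G^s$ is adapted to the rescaled data. So the rescaled amplitude is

$$a^{(2-d)|E|}\,\mathcal E\big(a^{2\sum_e(s_e-1)}\,t_G(s)\big).$$

By (2.2), each term of $t_G$ has a denominator of degree at most $b_1(G)$ at $s_0$. Hence only Taylor coefficients of degree at most $b_1(G)$ contribute, which proves property 5. ∎

## Appendix: technical details.

**Lemma A.1.** *Let $I\in C^\infty([0,1]^n)$ and $\mathcal M(\lambda)=\int I(r)\prod_jr_j^{2\lambda_j}dr_j/r_j$. Then $\mathcal M(\lambda)/\prod_j\Gamma(2\lambda_j)$ is entire. If $I$ extends to a smooth function even in $r_j$, the factor $\Gamma(2\lambda_j)$ may be replaced by $\Gamma(\lambda_j)$. If $I$ is flat at $r_j=0$, that factor may be omitted. On compact sets of $\lambda$, the resulting entire function is bounded by a $C^k$ norm of $I$.*

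*Proof.* Treat one variable at a time. The first claim follows by repeated integration by parts, and the flat case by Taylor's formula. In the even case, $r^{-1}\partial_rI(r)=\int_0^1I''(\theta r)\,d\theta$ is again smooth and even. Now iterate the identity

$$\frac1{\Gamma(\lambda)}\int_0^1r^{2\lambda}I\,\frac{dr}r=\frac1{2\Gamma(\lambda+1)}\Big(I(1)-\int_0^1r^{2(\lambda+1)}\,(r^{-1}\partial_rI)\,\frac{dr}r\Big).\qquad∎$$

**Lemma A.2.** *Let $g$ be Lorentzian, and let $a\in C^\infty([0,1]\times\mathcal U)$ vanish near $\tau=1$. Let $\mu$ range over functions on $(0,1]$ with $|(\tau\partial_\tau)^j\mu|\le C_j\tau^{-n}$, for fixed $n$ and $C_j$. Then the integrals $\int_0^1\mu\,e^{i\sigma/4\tau}a\,d\tau$ form a bounded family in $\mathcal D'(\mathcal U\setminus\mathsf D)$ with wavefront set in $\Lambda$.*

*Proof.* Let $\gamma$ be the geodesic from $y$ to $x$ that defines $\sigma$. Off $\mathsf D$ we have $d\sigma=2(\dot\gamma(1)^\flat,-\dot\gamma(0)^\flat)\ne0$. By nonstationary phase, the pairing of $e^{i\sigma/4\tau}a$ with a test function is $O(\tau^\infty)$. This gives boundedness.

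Near a covector which is not a positive multiple of $d\sigma$, we have $|d\sigma/4\tau-\xi|\ge c(\tau^{-1}+|\xi|)$. So the localized Fourier transform of the integrand is $O((\tau^{-1}+|\xi|)^{-\infty})$, and this covector is outside the wavefront set.

Where $\sigma\ne0$, use $e^{i\sigma/4\tau}=4i\sigma^{-1}\tau^2\partial_\tau e^{i\sigma/4\tau}$. Each integration by parts in $\tau$ gains one power of $\tau$, so the family is bounded in $C^\infty$ there.

The remaining covectors are positive multiples of $d\sigma$ over $\{\sigma=0\}$, and these lie in $\Lambda$. ∎
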